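\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Ess}{\mathrm{Ess}}
\newcommand{\Irred}{\mathrm{Irred}}
\newcommand{\Surf}{\mathrm{Surf}}
\newcommand{\vblocks}{\mathcal{V}}

\title{A short proof of the rationality theorems for curvature invariants of 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

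\begin{abstract}
Wilton proved that the curvature invariants $\rho_\pm(X)$ and $\sigma_\pm(X)$ of a finite 2-complex $X$ are optimal values of explicit rational linear programs, and hence are rational, attained and computable. We give a short proof of his theorem in its general form. The theory of origamis is replaced by a criterion for $\pi_1$-injectivity that rests on one fact: collapsing subtrees of a graph neither creates nor destroys cycles.
\end{abstract}

Let $X$ be a finite 2-complex. In \cite{W24}, Wilton measures the curvature of $X$ by means of \emph{essential} maps $Y\to X$. These may branch over the centres of faces, but they lose neither loops nor faces when they are folded.\footnote{Precise definitions are given in \S\ref{sec: complexes}.} The \emph{average curvature} of such a $Y$ is
\[
\kappa(Y):=1+\frac{\chi(\Gamma_Y)}{\Area(Y)}\,,
\]
where $\Gamma_Y$ is the 1-skeleton and $\Area(Y)$ counts the faces with multiplicity. Write $\Irred(X)$ for the set of essential maps from finite irreducible complexes, and $\Surf(X)$ for the set of essential maps from closed surfaces. The supremum and infimum of $\kappa$ are denoted by $\rho_+(X)$ and $\rho_-(X)$ on $\Irred(X)$, and by $\sigma_+(X)$ and $\sigma_-(X)$ on $\Surf(X)$. Our purpose is to give a short proof of the two main theorems of \cite{W22}.

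\begin{letterthm}[Wilton's theorem for irreducible curvatures]\label{thm: A}
Let $X$ be a finite 2-complex with $\Irred(X)\neq\varnothing$.
\begin{enumerate}[(i)]
\item There is an explicit linear program with rational coefficients whose maximum is $\rho_+(X)$ and whose minimum is $\rho_-(X)$.
\item Each of $\rho_\pm(X)$ equals $\kappa(Y)$ for some $Y\in\Irred(X)$.
\end{enumerate}
Hence $\rho_\pm(X)$ are rational, and an algorithm computes them from $X$.
\end{letterthm}

\begin{letterthm}[Wilton's theorem for surface curvatures]\label{thm: B}
The same holds with $\Surf(X)$ and $\sigma_\pm(X)$ in place of $\Irred(X)$ and $\rho_\pm(X)$.
\end{letterthm}

As in \cite{W22}, both follow from a general statement, Theorem \ref{thm: general}, in which $X$ may be branched and the links of $Y$ may be drawn from any class of finite connected graphs with at least one edge. For applications, see \cite{W24}.

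The usual strategy for such theorems is to cut $Y$ into pieces of finitely many types, and to express by linear equations the condition that a collection of pieces can be glued up. It was used by Calegari for stable commutator length \cite{C09}, and then by Wilton \cite{W18} and Louder--Wilton \cite{LW24} for maps that lose no faces when folded. The additional difficulty in Theorems \ref{thm: A} and \ref{thm: B} is that every way of gluing the pieces must give a map that is $\pi_1$-injective on 1-skeleta, although it need not be an immersion.

Wilton overcomes this with \emph{origamis} \cite[\S2]{W22}. An origami is a pair of equivalence relations on the edges of a graph, called open and closed. To certify injectivity, it must satisfy three axioms, two acyclicity conditions and a compatibility condition. The hard part of \cite{W22} consists in carrying this structure along a sequence of Stallings folds, in both directions, and checking case by case that the axioms survive.

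We use a lighter certificate, which we call a \emph{forecast} (Definition \ref{def: forecast}). It is an equivalence relation on edges, subject to two conditions.

\begin{letterthm}\label{thm: C}
A morphism of graphs is $\pi_1$-injective if and only if it has a forecast.
\end{letterthm}

The proof involves no folding. After passing to a universal cover, the question is whether a certain graph is a forest. If it is, then collapsing subtrees produces a forecast. Conversely, a forecast allows the graph to be grown by repeatedly expanding vertices into trees.

Forecasts owe a good deal to origamis. Our relation $\sim$ and graphs $T_z$ correspond to Wilton's closed relation and vertex graph, and our gluing equations have the same form as his. The change is that the open relation, which is separate data in his vertex blocks, is replaced by a relation that is \emph{computed} from $T_z$. This removes the need for the three axioms and the edge graph, and makes the direct proof possible. Recording how a separator is connected up on either side is a standard device in algorithms on tree decompositions \cite[\S7.3]{CFK}, and our growth procedure resembles Manning's splicing of Whitehead graphs \cite{M10}. We use no result from any of these works.

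After some preliminaries in \S\ref{sec: graphs}, Theorem \ref{thm: C} is proved in \S\ref{sec: forecasts}. Essential maps are defined in \S\ref{sec: complexes} and encoded as the integer points of a cone in \S\ref{sec: linear}. The rationality theorems are deduced in \S\ref{sec: curvature}.

\section{Graphs}\label{sec: graphs}

Graphs are taken in the sense of Serre. Thus edges are oriented, and each edge $e$ has an initial vertex $\iota(e)$, an opposite $e^*\neq e$ and a terminal vertex $\tau(e)=\iota(e^*)$. An edge is always added, deleted or collapsed together with its opposite. Graphs may be disconnected, and a morphism is \emph{$\pi_1$-injective} if its restriction to each component is. An \emph{immersion} is a morphism that is injective on the edges starting at each vertex. A \emph{fold} identifies two edges with the same initial vertex.

We need two standard facts. The first is due to Stallings \cite[\S\S3--5]{S83}.

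\begin{lemma}[Folding]\label{lem: folding}
A morphism of finite graphs $\Delta\to\Gamma$ is a composition of folds $\Delta\to\overline\Delta$ followed by an immersion $\overline\Delta\to\Gamma$. The map $\Delta\to\overline\Delta$ is surjective, bijective on components, and surjective on the fundamental group of each component.
\end{lemma}

If $K$ is a subgraph of $G$, let $G/K$ be the result of collapsing each component of $K$ to its own vertex. When $K$ is a forest, $G\to G/K$ is a homotopy equivalence. This gives the second fact.

\begin{lemma}[Collapsing]\label{lem: collapsing}
Let $K\subseteq G$ be a forest. Then $G$ is a forest if and only if $G/K$ is.
\end{lemma}

\section{Forecasts}\label{sec: forecasts}

Let $q:\Delta\to Z$ be a morphism of graphs. Let $\sim$ be an equivalence relation on the edges of $\Delta$ such that $a\sim b$ implies $q(a)=q(b)$. One should read $a\sim b$ as a prediction that $a$ and $b$ will be joined up somewhere ahead.

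\begin{definition}[Local graph]\label{def: local}
Let $z$ be a vertex of $Z$. The \emph{local graph} $T_z$ is the following bipartite graph. Its vertices are the vertices of $\Delta$ over $z$ and the classes $[a]$ of the edges $a$ that start over $z$. Each such $a$ gives an edge of $T_z$ from $\iota(a)$ to $[a]$, which is said to lie \emph{over} $q(a)$.\footnote{If $q(a)$ is a loop, then $a$ and $a^*$ give two unrelated edges of $T_z$, lying over $q(a)$ and $q(a)^*$ respectively.}

For edges $a,b$ of $\Delta$, write $a\approx b$ if they have the same image $e$, and $\iota(a)$ is joined to $\iota(b)$ in $T_{\iota(e)}$ by a path that crosses no edge over $e$.
\end{definition}

So $a\approx b$ means that, according to the predictions, $a$ and $b$ are joined up somewhere behind. We ask that the two ends of each edge agree about this.

\begin{definition}[Forecast]\label{def: forecast}
The relation $\sim$ is a \emph{forecast} for $q$ if:
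\begin{enumerate}[(F1)]
\item every local graph $T_z$ is a forest; and
\item $a^*\sim b^*$ if and only if $a\approx b$, for all edges $a,b$ of $\Delta$.
\end{enumerate}
\end{definition}

\begin{example}
Let $q$ flatten a circle of length $2n$ onto a path $e_1\cdots e_n$, and let $a_i,b_i$ be the edges over $e_i$. Suppose that (F2) holds. Since $\iota(a_1)=\iota(b_1)$, we have $a_1\approx b_1$, so $a_1^*\sim b_1^*$, so $a_2\approx b_2$, and so on. Finally $a_n^*\sim b_n^*$. These two edges have the same initial vertex, so they form a cycle in the last local graph, and (F1) fails.
\end{example}

The next two lemmas prove Theorem \ref{thm: C} when $Z$ is a tree.

\begin{lemma}\label{lem: exists}
Suppose that $Z$ is a tree and $\Delta$ is a forest. For an edge $e$ of $Z$, let $\Delta_e$ be $\Delta$ with the edges over $e$ deleted. Set $a\sim b$ if $a$ and $b$ have the same image $e$, and $\tau(a)$ and $\tau(b)$ lie in the same component of $\Delta_e$. Then $\sim$ is a forecast.
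\end{lemma}
\begin{proof}
Fix a vertex $z$, and let $K\subseteq\Delta$ be the subgraph spanned by the vertices that are not over $z$. Let $a$ and $b$ be edges starting over $z$. Because $Z$ is a tree, a path in $K$ stays over a single component of $Z\smallsetminus\{z\}$, and a path in $\Delta_{q(a)}$ that starts at $\tau(a)$ stays in $K$. So $a\sim b$ exactly when $\tau(a)$ and $\tau(b)$ lie in the same component of $K$. Hence $\Delta/K$ is $T_z$, up to isolated vertices, and Lemma \ref{lem: collapsing} gives (F1).

Now suppose that $q(a)=q(b)=e$. Since $K$ contains no edge over $e$, collapsing it does not change which vertices over $z$ can be joined without crossing such an edge. Therefore $a\approx b$ if and only if $\iota(a)$ and $\iota(b)$ lie in the same component of $\Delta_e=\Delta_{e^*}$, that is, if and only if $a^*\sim b^*$. This is (F2).
\end{proof}

\begin{lemma}\label{lem: forest}
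If $Z$ is a tree and $q$ has a forecast, then $\Delta$ is a forest.
\end{lemma}
\begin{proof}
For a finite subtree $U\subseteq Z$, form a graph $T_U$ from $q^{-1}(U)$ as follows: for each edge $a$ such that $q(a)$ starts in $U$ and ends outside $U$, add the vertex $[a]$ and an edge from $\iota(a)$ to $[a]$. Any cycle of $\Delta$ is contained in some $T_U$, so it is enough to prove that every $T_U$ is a forest. We use induction on the size of $U$. For a single vertex, this is (F1).

Suppose that $T_U$ is a forest, and enlarge $U$ to $U'$ by adding an edge $e$ that leads to a new vertex $z$. Let $K$ be $T_z$ with the edges over $e^*$, and their classes, deleted. By (F1), $K$ is a forest. It is a subgraph of $T_{U'}$, and it is attached to the rest of $T_{U'}$ exactly by the edges $a$ over $e$, at the vertices $\tau(a)=\iota(a^*)$. Two such edges $a,b$ end in the same component of $K$ if and only if $a^*\approx b^*$, which by (F2) means that $a\sim b$. Hence $T_{U'}/K$ is $T_U$, up to isolated vertices, and $T_{U'}$ is a forest by Lemma \ref{lem: collapsing}.
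\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: C}]
Let $q:\Delta\to Z$ be a morphism. We may assume that $Z$ is connected. Let $\widetilde Z$ be its universal cover, and let $\tilde q:\widetilde\Delta=\Delta\times_Z\widetilde Z\to\widetilde Z$ be the pullback. Each component of $\widetilde\Delta$ is the cover of a component of $\Delta$ that corresponds to the kernel of $q_*$. So $q$ is $\pi_1$-injective if and only if $\widetilde\Delta$ is a forest.

The fibre of $\tilde q$ over a vertex or edge projects bijectively to the corresponding fibre of $q$. Thus relations $\sim$ for $q$ correspond to deck-invariant relations for $\tilde q$, with the same local graphs, and one is a forecast if and only if the other is. If $q$ has a forecast, then $\widetilde\Delta$ is a forest by Lemma \ref{lem: forest}. If $\widetilde\Delta$ is a forest, then the forecast defined in Lemma \ref{lem: exists} is deck-invariant, so it descends to $q$.
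\end{proof}

\section{Branched 2-complexes}\label{sec: complexes}

The definitions in this section are those of \cite[\S3]{W22}. All complexes are finite and non-empty, but they may be disconnected.

\begin{definition}[Branched 2-complex]
A \emph{branched 2-complex} $X$ is an immersion of graphs $w_X:S_X\to\Gamma_X$, where $S_X$ is a disjoint union of circles called \emph{faces}, together with a number $\Area(f)\geq0$ for each face $f$. The sum of these numbers is $\Area(X)$. An ordinary 2-complex has all areas equal to 1.

A \emph{branched morphism} $\phi:Y\to X$ is a morphism $\Gamma_Y\to\Gamma_X$ and an immersion $S_Y\to S_X$ that commute with $w_Y$ and $w_X$, such that a face that covers $f$ with degree $m$ has area $m\,\Area(f)$.
\end{definition}

\begin{definition}[Sides and links]
We call the oriented edges of $S_X$ the \emph{sides} of $X$. For a side $s$, let $s'$ be the other side with the same initial vertex in $S_X$. The \emph{link} $\Lk_X(x)$ of a vertex $x$ is the following graph. Its vertices are the edges of $\Gamma_X$ that start at $x$, and its edges are the sides $s$ such that $w_X(s)$ starts at $x$. In the link, $s$ has terminal vertex $w_X(s)$ and opposite $s'$. The notation $s^*$ always refers to the opposite in $S_X$.
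\end{definition}

A branched morphism induces morphisms of links.

\begin{definition}[Essential map]
Let $\phi:Y\to X$ be a branched morphism, and let $\Gamma_Y\to\overline\Gamma\to\Gamma_X$ be given by Lemma \ref{lem: folding}. Then $\phi$ is \emph{essential} if $\Gamma_Y\to\overline\Gamma$ is a homotopy equivalence and $S_Y\to\overline\Gamma\times_{\Gamma_X}S_X$ is injective.\footnote{The image of the last map is the set of faces of the folded complex of \cite{W22}, so the condition says that folding is an isomorphism on faces.}
\end{definition}

The folded graph can be replaced by any immersed graph, just as for the face immersions of \cite[\S2.4]{LW24}.

\begin{lemma}\label{lem: essential}
A branched morphism $\phi:Y\to X$ is essential if and only if $\Gamma_Y\to\Gamma_X$ is the composition of a surjection $q:\Gamma_Y\to Z$ and an immersion $Z\to\Gamma_X$ such that:
\begin{enumerate}[(i)]
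\item $q$ is $\pi_1$-injective; and
\item for each vertex $z$ of $Z$, with image $x$, the map
\[
L_z:=\coprod_{q(y)=z}\Lk_Y(y)\longrightarrow\Lk_X(x)
\]
is injective on edges.
\end{enumerate}
\end{lemma}
\begin{proof}
An edge of $Z$ is determined by its initial vertex and its image in $\Gamma_X$. So (ii) says that $S_Y\to Z\times_{\Gamma_X}S_X$ is injective on edges. It is then injective on vertices too, because each face of $Y$ covers a face of $X$. Thus, if $\phi$ is essential, we may take $Z=\overline\Gamma$.

Conversely, let $Z$ be given. Each fold in $\Gamma_Y\to\overline\Gamma$ identifies edges with the same initial vertex and the same image in $\Gamma_X$, and hence the same image in $Z$. So $q$ factors through $\overline\Gamma$. It follows that $S_Y\to\overline\Gamma\times_{\Gamma_X}S_X$ is injective, and that $\Gamma_Y\to\overline\Gamma$ is $\pi_1$-injective. The latter map is then a homotopy equivalence by Lemma \ref{lem: folding}.
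\end{proof}

\begin{definition}[$\Pi$-complexes]\label{def: Pi}
A class $\Pi$ of finite connected graphs, closed under isomorphism, is \emph{suitable} if each member has an edge. We write $\Ess_\Pi(X)$ for the set of essential maps $Y\to X$ such that all links of $Y$ belong to $\Pi$, and we denote such a map by its domain.

When $\Pi$ consists of the circles, this set is $\Surf(X)$. When $\Pi$ consists of the finite connected graphs with at least two vertices, no vertex of valence less than two and no cut vertex, it is $\Irred(X)$.
\end{definition}

\section{The linear system}\label{sec: linear}

Fix a branched 2-complex $X$ and a suitable class $\Pi$. Our variables record what lies over one vertex of the graph $Z$ of Lemma \ref{lem: essential}, and our equations record what must match across an edge.

\subsection{Blocks}

\begin{definition}[Vertex block]
A \emph{vertex block} $\beta$ consists of:
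\begin{enumerate}[(a)]
\item a non-empty finite graph $L_\beta$ whose components belong to $\Pi$;
\item a morphism from $L_\beta$ to a link of $X$ that is injective on edges; and
\item an equivalence relation $\sim$ on the vertices of $L_\beta$, under which equivalent vertices have the same image.
\end{enumerate}
Let $T_\beta$ be the bipartite graph whose vertices are the components of $L_\beta$ and the $\sim$-classes, and in which each vertex $a$ of $L_\beta$ gives an edge from the component of $a$ to the class of $a$. We require that $T_\beta$ is a forest.
\end{definition}

Label each edge of $L_\beta$ by its image, which is a side of $X$, and label each vertex by the set of labels of the edges that end there. These sets are disjoint, and they are non-empty because $\Pi$ is suitable. Up to isomorphism, $\beta$ is therefore determined by a set of sides of $X$ and two partitions of that set. So the set $\vblocks$ of isomorphism classes of vertex blocks is finite, and it can be listed if membership of $\Pi$ is decidable.

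As in Definition \ref{def: local}, for vertices $a,b$ of $L_\beta$ with the same image $e$, write $a\approx b$ if their components are joined in $T_\beta$ by a path that crosses no edge over $e$.

\begin{definition}[Edge block]
An \emph{edge block} $\gamma$ over an edge $e$ of $\Gamma_X$ is a non-empty collection of disjoint non-empty subsets of $w_X^{-1}(e)$, with an ordered pair of equivalence relations on the collection. The \emph{opposite} block $\gamma^*$, over $e^*$, is obtained by applying $s\mapsto s^*$ to all sides and exchanging the two relations.

A vertex block $\beta$ \emph{induces} one edge block for each vertex $e$ in the image of $L_\beta$. It consists of the labels of the vertices of $L_\beta$ over $e$, with the pair of relations $(\sim,\approx)$.
\end{definition}

\subsection{Cutting and gluing}

Let $C\subseteq\R^{\vblocks}$ be the cone of vectors $t=(t_\beta)$ with non-negative entries that satisfy the \emph{gluing equation}
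\[
\sum_{\beta\text{ induces }\gamma}t_\beta=\sum_{\beta\text{ induces }\gamma^*}t_\beta
\]
for each of the finitely many edge blocks $\gamma$. We say that $Y\to X$ is \emph{built from} an integer vector $t$ if the disjoint union of the links of $Y$ is isomorphic, preserving the labels by sides of $X$, to the disjoint union over $\beta$ of $t_\beta$ copies of $L_\beta$.

\begin{theorem}\label{thm: cone}
Every member of $\Ess_\Pi(X)$ is built from a non-zero integer point of $C$. Conversely, for every non-zero integer point $t$ of $C$, some member of $\Ess_\Pi(X)$ is built from $t$.
\end{theorem}
\begin{proof}
\emph{Cutting.} Given $Y\in\Ess_\Pi(X)$, take $q:\Gamma_Y\to Z$ from Lemma \ref{lem: essential}, and a forecast $\sim$ for $q$ from Theorem \ref{thm: C}. The vertices of $L_z$ are the edges of $\Gamma_Y$ that start over $z$, and its components correspond to the vertices of $\Gamma_Y$ over $z$. So $(L_z,\sim)$ is a vertex block $\beta_z$, with forest $T_{\beta_z}=T_z$. Let $t_\beta$ be the number of vertices $z$ with $\beta_z\cong\beta$. Then $Y$ is built from $t$, and $t\neq0$.

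Since $q$ is surjective and $Z\to\Gamma_X$ is an immersion, $\beta_z$ induces exactly one edge block $\gamma_\epsilon$ for each edge $\epsilon$ of $Z$ starting at $z$. It consists of the labels of the edges in $q^{-1}(\epsilon)$, with the relations $\sim$ and $\approx$ of \S\ref{sec: forecasts}. The label of $a^*$ is obtained from that of $a$ by applying $s\mapsto s^*$, and (F2) says that $a\mapsto a^*$ exchanges $\sim$ and $\approx$. Hence $\gamma_{\epsilon^*}=\gamma_\epsilon^*$. The two sides of the gluing equation for $\gamma$ count the edges $\epsilon$ with $\gamma_\epsilon=\gamma$ and with $\gamma_\epsilon=\gamma^*$, so they are equal, and $t\in C$.

\emph{Gluing.} Given $t$, take $t_\beta$ copies of each $\beta$ as the vertices of a graph $Z$. Give each copy one outgoing edge for each edge block that it induces. By the gluing equations, we can pair the edges of type $\gamma$ with the edges of type $\gamma^*$, and we declare paired edges to be opposite. Sending an edge whose block lies over $e$ to $e$ defines an immersion $Z\to\Gamma_X$.

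Let $L$ be the disjoint union of the graphs $L_\beta$, one for each vertex of $Z$. Each vertex or edge of $L$ belongs to exactly one edge of $Z$, and has a unique partner in the opposite edge of $Z$ whose label is obtained by applying $s\mapsto s^*$. This defines fixed-point-free involutions $*$ on the vertices and on the edges of $L$, which commute with taking terminal vertices. Now define $Y$ as follows.
\begin{itemize}
\item The vertices of $\Gamma_Y$ are the components of $L$, and its edges are the vertices $a$ of $L$. The edge $a$ starts at the component that contains it, and has opposite $a^*$.
\item The vertices of $S_Y$ are the unoriented edges $\{s,s'\}$ of $L$, and its edges are the oriented edges $s$ of $L$. The edge $s$ starts at $\{s,s'\}$, and has opposite $s^*$.
\item The map $w_Y$ sends $s$ to its terminal vertex in $L$, and $\{s,s'\}$ to the component that contains it.
\end{itemize}
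The graph $S_Y$ is finite and all its vertices have valence two, so it is a union of circles. The maps from $L$ to the links of $X$ give morphisms $\phi:\Gamma_Y\to\Gamma_X$ and $\phi:S_Y\to S_X$ with $\phi\circ w_Y=w_X\circ\phi$. The second is an immersion, because $\phi(s')=\phi(s)'$. So $\phi\circ w_Y$ is an immersion, and therefore so is $w_Y$. Give the faces of $Y$ the areas that make $\phi$ a branched morphism. The links of $Y$ are the components of $L$, so they belong to $\Pi$, and $Y$ is built from $t$.

It remains to see that $\phi$ is essential. It factors through the surjection $q:\Gamma_Y\to Z$ that sends each vertex and edge to the vertex or edge of $Z$ to which it belongs. The relations $\sim$ of the blocks form a forecast for $q$: (F1) holds because each $T_\beta$ is a forest, and (F2) holds because opposite edges of $Z$ carry opposite edge blocks. So $q$ is $\pi_1$-injective by Theorem \ref{thm: C}. Condition (ii) of Lemma \ref{lem: essential} is part of the definition of a vertex block. Hence $\phi$ is essential.
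\end{proof}

\section{Curvature invariants}\label{sec: curvature}

Share the area of each face of $X$ equally among its sides, and let $\alpha(s)$ be the share of the side $s$. Define two linear functions on $\R^{\vblocks}$ by
\[
\Area(t):=\sum_{\beta}t_\beta\sum_{s\in E(L_\beta)}\alpha(s)\,,\qquad
\chi(t):=\sum_\beta t_\beta\left(\#\pi_0(L_\beta)-\tfrac12\#V(L_\beta)\right),
\]
where $V$ and $E$ denote the sets of vertices and of oriented edges.

\begin{lemma}\label{lem: linear}
If $Y$ is built from $t$, then $\Area(Y)=\Area(t)$ and $\chi(\Gamma_Y)=\chi(t)$.
\end{lemma}
\begin{proof}
The edges of the links of $Y$ are the sides of $Y$, each occurring once. A face that covers $f$ with degree $m$ has $m$ sides over each side of $f$, so it contributes $m\,\Area(f)$ to $\Area(t)$, and this is its area. The components of the links correspond to the vertices of $\Gamma_Y$, and the vertices of the links are its oriented edges. This gives the second equation.
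\end{proof}

We can now prove the general rationality theorem of \cite[\S5]{W22}. For its statement to make sense, $\kappa$ must be defined on $\Ess_\Pi(X)$, so every member must have positive area. This is automatic if the faces of $X$ have positive area.

\begin{theorem}\label{thm: general}
Let $X$ be a finite branched 2-complex and $\Pi$ a suitable class. Suppose that $\Ess_\Pi(X)$ is non-empty and that $\kappa$ is defined on it.
\begin{enumerate}[(i)]
\item The supremum and infimum of $\kappa$ on $\Ess_\Pi(X)$ are the maximum and minimum of $1+\chi(t)$ on the polytope
\[
P:=\{t\in C\mid \Area(t)=1\}\,.
\]
\item Both are attained by members of $\Ess_\Pi(X)$.
\end{enumerate}
If the areas of the faces of $X$ are rational, then so is this linear program. If, in addition, membership of $\Pi$ is decidable, then the program can be computed from $X$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm: cone} and Lemma \ref{lem: linear}, each $Y\in\Ess_\Pi(X)$ gives a point $t/\Area(t)$ of $P$ at which $1+\chi$ takes the value $\kappa(Y)$.

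The cone $C$ is defined by finitely many linear equations and inequalities with integer coefficients. By the Minkowski--Weyl theorem \cite[\S7.2]{Sch}, such a cone is generated by finitely many non-zero integer vectors $u_1,\ldots,u_m$. By Theorem \ref{thm: cone}, some $Y_i\in\Ess_\Pi(X)$ is built from $u_i$, and then $\Area(u_i)=\Area(Y_i)>0$. So $P$ is the convex hull of the points $u_i/\Area(u_i)$, at which $1+\chi$ takes the values $\kappa(Y_i)$. Its maximum and minimum on $P$ are therefore $\max_i\kappa(Y_i)$ and $\min_i\kappa(Y_i)$. Together with the first paragraph, this proves (i) and (ii). The last two assertions follow from the formulae for $C$, $\Area$ and $\chi$, and from the description of $\vblocks$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm: A} and \ref{thm: B}]
Apply Theorem \ref{thm: general} to the two classes in Definition \ref{def: Pi}. Both are decidable, and every face of $X$ has area 1. The optimal values of a rational linear program are rational, and are computed by the simplex algorithm.
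\end{proof}

\end{document}
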